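# Simplicity, SOP₂ and pseudosaturation at every level of the interpretability order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulrich proved that the interpretability orders $\trianglelefteq^*_1$ and $\trianglelefteq^*_{\aleph_1}$ agree below every unsupersimple theory. He deduced that simplicity is a dividing line in $\trianglelefteq^*_{\aleph_1}$, and that consistently SOP₂ characterizes its maximal class. We strengthen all three statements. In ZFC, simplicity is a dividing line in $\trianglelefteq^*_\kappa$ for every $\kappa$. A single equation $2^\theta=\theta^+$, with $\theta$ regular and uncountable, suffices for the characterization of maximality for all $\kappa\le\theta$. Finally, Ulrich's pseudosaturation orders $\trianglelefteq^\times_\kappa$ equal the orders $\trianglelefteq^*_\kappa$, as he conjectured.

## 1. Introduction

The letters $T,T_0,T_1$ denote complete countable theories with infinite models. An interpretation $I$ of $T$ in a complete theory $T_*$ defines, without parameters, a model $I(M)\models T$ on a set of tuples from each $M\models T_*$. Every structure counts as $1$-saturated. Throughout, $\lambda$ is infinite and $\kappa$ is infinite or $1$.

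Following Shelah [Sh] and Ulrich [U], write $T_0\trianglelefteq^*_{\lambda\kappa}T_1$ if some countable $T_*$ has interpretations $I_0,I_1$ of $T_0,T_1$ such that, for every $\kappa$-saturated $M\models T_*$,
$$I_1(M)\text{ is }\lambda^+\text{-saturated}\ \Longrightarrow\ I_0(M)\text{ is }\lambda^+\text{-saturated}.$$
Write $T_0\trianglelefteq^*_\kappa T_1$ if this holds for all $\lambda$. The relation grows with $\kappa$, so a non-reduction is a stronger statement for larger $\kappa$. Simplicity is a *dividing line* if no non-simple theory lies below a simple one.

We also recall pseudosaturation [U]. Let $V\models\mathrm{ZFC}^-$ be transitive, and let $j:V\preceq\hat V$ be $\omega$-nonstandard. As in [U], a theory in $V$ comes with an enumeration of its language. A subset of $\hat V$ is *pseudofinite* if it is contained in a set that $\hat V$ considers finite. A structure is *$\lambda^+$-pseudosaturated* if it realizes all types over its pseudofinite subsets of size at most $\lambda$. We say $\hat V$ *$\lambda^+$-pseudosaturates* $T\in V$ if the reduct of $j(M)$ to the standard language has this property for some, equivalently every, $M\models T$ in $V$.

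Write $T_0\trianglelefteq^\times_{\lambda\kappa}T_1$ if there is a countable such $V$, containing $T_0,T_1$, for which every $\kappa$-saturated $\omega$-nonstandard $\hat V\succeq V$ that $\lambda^+$-pseudosaturates $T_1$ also $\lambda^+$-pseudosaturates $T_0$. Again $\trianglelefteq^\times_\kappa$ means that this holds for all $\lambda$.

### Previous results

**Simplicity.** Malliaris and Shelah proved in ZFC that simplicity is a dividing line in $\trianglelefteq^*_1$ [MS3]. Ulrich extended this to $\trianglelefteq^*_{\aleph_1}$ [U, Corollary 10.9]. For Keisler's order it is known assuming a supercompact cardinal [MS1].

**Maximality.** SOP₂ theories are $\trianglelefteq^*_1$-maximal [MS2]. Džamonja–Shelah [DS] and Shelah–Usvyatsov [SU] proved the converse under instances of GCH. The theorem in [DS] assumes GCH at all large regular cardinals, and the construction there at one cardinal $\theta$ uses both $\theta^{<\theta}=\theta$ and $2^\theta=\theta^+$. Ulrich transferred the converse to $\trianglelefteq^*_{\aleph_1}$ [U, Corollary 10.8]. Since then Mutchnik [Mu] has proved SOP₁ = SOP₂ and Chernikov [C] has proved SOP₂ = SOP₃. The converse is still recorded under GCH in [C].

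**Comparison of the orders.** Ulrich proved that $T_0\trianglelefteq^*_1T_1$ and $T_0\trianglelefteq^*_{\aleph_1}T_1$ are equivalent for unsupersimple $T_1$ [U, Theorem 1.8]. He also proved $\trianglelefteq^\times_\kappa\subseteq\trianglelefteq^*_\kappa$ [U, Theorem 10.6] and conjectured equality.

### New results

**Theorem A (ZFC).** *Let $\theta$ be regular and uncountable, let $\lambda\ge\theta$, and let $T_*$ be a complete theory of any cardinality. There is a $\theta$-saturated $M\models T_*$ such that, for every interpretation $I$ of any $T$ in $T_*$:*

- *if $T$ is simple, then $I(M)$ is $\lambda^+$-saturated;*
- *if $T$ is not simple, then $I(M)$ is not $\theta^+$-saturated.*

**Corollary A.** *Simplicity is a dividing line in $\trianglelefteq^*_{\lambda\kappa}$ if and only if some regular uncountable $\theta$ satisfies $\kappa\le\theta\le\lambda$. In particular, it is a dividing line in $\trianglelefteq^*_\kappa$ for every $\kappa$.*

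**Theorem B.** *Let $\theta$ be regular and uncountable with $2^\theta=\theta^+$. Every countable complete $T_*$ with infinite models has a $\theta$-saturated model $M$ such that, for every interpretation $I$ of any $T$ in $T_*$,*
$$I(M)\text{ is }\theta^+\text{-saturated}\iff T\text{ is NSOP}_2.$$

**Corollary B.** *If $2^\theta=\theta^+$ for some regular uncountable $\theta\ge\kappa$, then the $\trianglelefteq^*_\kappa$-maximal theories are exactly those with SOP₂.*

The hypothesis $\theta^{<\theta}=\theta$ is no longer needed. For example, the characterization holds for $\kappa\le\aleph_1$ whenever $2^{\aleph_1}=\aleph_2$, and hence under the Proper Forcing Axiom.

**Theorem C (ZFC).**

1. *Suppose $T_1$ is unstable and $T_0\trianglelefteq^*_{\lambda\kappa}T_1$. Let $V\models\mathrm{ZFC}^-$ be any transitive model containing $T_0,T_1$. Let $\hat V\succeq V$ be $\omega$-nonstandard, and also $\kappa$-saturated if $\kappa$ is uncountable. If $\hat V$ $\lambda^+$-pseudosaturates $T_1$, then it $\lambda^+$-pseudosaturates $T_0$.*
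2. *$\trianglelefteq^\times_\kappa=\trianglelefteq^*_\kappa$ for every $\kappa$.*
3. *If $T_1$ is unsupersimple, then $T_0\trianglelefteq^*_{\aleph_1}T_1$ if and only if $T_0\trianglelefteq^\times_1T_1$. If $T_1$ is unstable, then $T_0\trianglelefteq^*_{\aleph_0}T_1$ if and only if $T_0\trianglelefteq^\times_1T_1$.*

By (1), the choice of $V$ in the definition of $\trianglelefteq^\times_\kappa$ does not matter when $T_1$ is unstable.

We do not remove cardinal arithmetic entirely from Corollary B, and we prove no new result about Keisler's order.

## 2. Simple theories

The construction is a variant of the generalized Ehrenfeucht–Mostowski method of [MS3]. Allowing supports of any size below $\theta$ lets the whole model be $\theta$-saturated.

We use two standard facts about a countable simple theory [KP].

- **Local character.** Every finitary type does not fork over some countable subset of its domain.
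- **Chain condition.** If a partial type $q(x,b_0)$ does not fork over $B$, and $(b_i)_{i<\omega}$ is $B$-indiscernible, then $\bigcup_i q(x,b_i)$ does not fork over $B$.

Expand $T_*$ to have Skolem functions, and work in a monster model $\mathfrak C$.

Let $\Sigma$ be the set of functions $\sigma:\theta\to\omega$ with finitely many nonzero values. Let $\Pi$ be the set of sequences $\pi=(\pi_\alpha)_{\alpha<\theta}$ of strictly increasing maps $\omega\to\omega$, all but finitely many of which are the identity. It acts on $\Sigma$ by $(\pi\sigma)(\alpha)=\pi_\alpha(\sigma(\alpha))$.

A family $(u_\sigma)_{\sigma\in\Sigma}$ of possibly infinite tuples of one length is *homogeneous* if $(u_{\pi\sigma})_\sigma$ has the same type as $(u_\sigma)_\sigma$ for every $\pi\in\Pi$. Every $\sigma$ has the form $\pi0$, so the members of a homogeneous family all have the same type.

**Lemma 2.1.** *For every family $(v_\sigma)_{\sigma\in\Sigma}$ there is a homogeneous family $(u_\sigma)_{\sigma\in\Sigma}$ satisfying each formula that holds of all the families $(v_{\pi\sigma})_\sigma$, $\pi\in\Pi$.*

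*Proof.* By compactness, it suffices to find $\rho\in\Pi$ such that $(v_{\rho\sigma})_\sigma$ satisfies finitely many given conditions
$$\psi(u_{\sigma_1},\dots,u_{\sigma_k})\leftrightarrow\psi(u_{\pi\sigma_1},\dots,u_{\pi\sigma_k}).$$
Choose a finite $D\subseteq\theta$ and integers $n\le m$ as follows. The $\sigma_i$ in these conditions vanish off $D$ and take values below $n$. The $\pi$ are trivial off $D$ and map $n$ into $m$ in each coordinate.

For $\pi'$ trivial off $D$, the truth values of the formulas $\psi(v_{\pi'\sigma_1},\dots,v_{\pi'\sigma_k})$ depend only on $(\pi'_\alpha[n])_{\alpha\in D}$. This defines a finite colouring of $([\omega]^n)^D$. The finite product Ramsey theorem gives $m$-element sets $H_\alpha$ with $\prod_{\alpha\in D}[H_\alpha]^n$ monochromatic. Take $\rho$ trivial off $D$, with $\rho_\alpha[m]=H_\alpha$ for $\alpha\in D$. ∎

An *array* for $M\prec\mathfrak C$ is a family of elementary embeddings $h_\sigma:M\to\mathfrak C$, $\sigma\in\Sigma$, such that:

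- $h_0$ is the inclusion;
- the family of tuples $(h_\sigma(d))_{d\in M}$ is homogeneous;
- for each $d\in M$ there is $\beta<\theta$ such that $h_\sigma(d)$ depends only on $\sigma\restriction\beta$.

In the last case we say that $\beta$ *supports* $d$. The union of an increasing chain of arrays is an array.

**Lemma 2.2.** *Let $(h_\sigma)$ be an array for $M$. Suppose $p(x)$ is either*

*(a) a $T_*$-type over fewer than $\theta$ elements of $M$, or*

*(b) a complete $T$-type over $I(M)$, where $I$ interprets a simple theory $T$.*

*Then the array extends to an array for some $M'\succ M$ realizing $p$.*

*Proof.* We first find $\beta<\theta$ such that, for every $\tau\in\Sigma$,
$$\bigcup\{h_\sigma(p):\sigma\restriction\beta=\tau\restriction\beta\}\quad\text{is consistent.}\tag{1}$$
In case (a), regularity of $\theta$ gives a $\beta$ supporting all the parameters of $p$, and (1) follows.

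In case (b), choose a countable $B\subseteq I(M)$ over which $p$ does not fork. Let $\beta$ support all coordinates of elements of $B$. Fix $\tau$ and put $B'=h_\tau(B)$. For finite $D\subseteq[\beta,\theta)$, let $\Sigma_D$ consist of the $\sigma$ that agree with $\tau$ below $\beta$ and vanish on $[\beta,\theta)\setminus D$.

We show by induction on $|D|$ that $\bigcup_{\sigma\in\Sigma_D}h_\sigma(p)$ does not fork over $B'$ in $T$. For $D=\emptyset$ this is invariance of forking. To add a coordinate $\alpha\notin D$, consider
$$b_i=\big(h_{\sigma[\alpha\mapsto i]}(c):\sigma\in\Sigma_D,\ c\in I(M)\big),\qquad i<\omega.$$
This sequence is indiscernible by homogeneity. The elements of $B'$ occupy the same positions in every $b_i$, so it is $B'$-indiscernible. The chain condition completes the induction. Now (1) follows by compactness.

In either case, use (1) to choose $e_\sigma\models h_\sigma(p)$ depending only on $\sigma\restriction\beta$. Apply Lemma 2.1 to the tuples $((h_\sigma(d))_{d\in M},e_\sigma)$. The following are invariant under $\Pi$, and so are preserved:

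- the type of the original array;
- the conditions $e_\sigma\models h_\sigma(p)$;
- the equalities $e_\sigma=e_{\sigma'}$ for $\sigma\restriction\beta=\sigma'\restriction\beta$.

After an automorphism, we may therefore assume that the enlarged family is homogeneous. Let $M'$ be the Skolem hull of $Me_0$. For each term $f$ and tuple $\bar d$ from $M$, put
$$h'_\sigma(f(\bar d,e_0))=f(h_\sigma(\bar d),e_\sigma).$$
These maps are well defined and elementary, and they form a homogeneous family. Any ordinal at least $\beta$ that supports $\bar d$ also supports $f(\bar d,e_0)$. ∎

**Proof of Theorem A.** Recall that a theory is non-simple exactly when some formula has the tree property with pairwise inconsistent siblings. For each such formula $\varphi(x,y)$ of $T_*$, compactness gives parameters $a^\varphi_\eta$, for $\eta\in\omega^{<\theta}$ of successor length, with consistent paths and pairwise inconsistent siblings. Apply Lemma 2.1 to
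$$v_\sigma=(a^\varphi_{\sigma\restriction(\alpha+1)})_{\varphi,\ \alpha<\theta}.$$
We obtain a homogeneous family $u_\sigma=(u^\varphi_{\sigma,\alpha})_{\varphi,\alpha}$ such that:

1. $u^\varphi_{\sigma,\alpha}$ depends only on $\sigma\restriction(\alpha+1)$;
2. $q_\varphi=\{\varphi(x,u^\varphi_{0,\alpha}):\alpha<\theta\}$ is consistent;
3. if $\sigma$ is nonzero exactly at $\alpha$, then $\varphi(x,u^\varphi_{0,\alpha})\wedge\varphi(x,u^\varphi_{\sigma,\alpha})$ is inconsistent.

The maps $u_0\mapsto u_\sigma$ induce an array for the Skolem hull $M_0$ of $u_0$.

Iterate Lemma 2.2, taking unions at limits. This gives a chain of arrays for models $M_\xi$, $\xi<\lambda^+$, such that $M_{\xi+1}$ realizes all types of kinds (a) and (b) over $M_\xi$. A type of kind (b) is first extended to a complete type over the current model. The union $M$ is $\theta$-saturated, and $I(M)$ is $\lambda^+$-saturated whenever $T$ is simple.

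Suppose a tuple $d$ from $M$ realizes some $q_\varphi$. Let $\alpha$ support $d$, and let $\sigma$ be nonzero exactly at $\alpha$. Then $h_\sigma(d)=d$. Applying $h_\sigma$ to $\varphi(d,u^\varphi_{0,\alpha})$ gives $\varphi(d,u^\varphi_{\sigma,\alpha})$, contradicting item 3. Thus $M$ omits every $q_\varphi$.

If $I$ interprets a non-simple $T$, let $\varphi$ be the translation of a formula of $T$ with the tree property, with its variables restricted to the domain of $I$. Then $q_\varphi$ is a partial type over at most $\theta$ parameters that $I(M)$ omits. ∎

**Proof of Corollary A.** If such a $\theta$ exists, Theorem A refutes every proposed witness to a reduction from a non-simple theory to a simple one. Otherwise one of three cases holds.

- If $\kappa>\lambda$, then every pair of theories is related.
- Suppose $\kappa=\lambda$ is singular. A $\lambda$-saturated dense linear order is then $\lambda^+$-saturated, because cofinalities are regular. Every $T_0$ is $\trianglelefteq^*_{\lambda1}$-below the theory of dense linear order [MS2; U, §5 and Theorem 10.6]. Expand a witnessing theory so that it also interprets $T_1$. This shows that every pair is again related.
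- If $\lambda=\aleph_0$, then every theory lies below every strictly stable theory [U, Corollary 7.2 and §6]. ∎

## 3. NSOP₂ theories

By [Mu], NSOP₂ theories are NSOP₁. We use the following properties of Kim-independence $\downarrow^K$ over models of an NSOP₁ theory, due to Kaplan and Ramsey [KR1, KR2]. Tuples may be infinite.

- **(K1)** The relation $\downarrow^K$ is symmetric. If $\operatorname{tp}(b/Ne)$ is finitely satisfiable in $N$, then $b\downarrow^K_Ne$.
- **(K2) Transitivity.** If $N\prec N'$, $e\downarrow^K_NN'$ and $e\downarrow^K_{N'}b$, then $e\downarrow^K_NN'b$.
- **(K3) Chain condition.** Suppose $e\downarrow^K_Nb_0$, and $(b_i)_{i<\omega}$ is $N$-indiscernible with $b_i\downarrow^K_Nb_{<i}$. Then there is $e'$ such that $e'b_i\equiv_Neb_0$ for all $i$ and $e'\downarrow^K_N(b_i)_{i<\omega}$.

The idea of realizing a type along a tree of embeddings comes from [DS], where the tree has height $\theta$. We need only trees of finite height, which removes the assumption $\theta^{<\theta}=\theta$.

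Take a model of $T_*$ with universe $\mathbb N$, and expand it by $+$ and $\cdot$ to a structure $\mathbb N_*$. Its theory has definable Skolem functions. Work in a monster model $\mathfrak C\succ\mathbb N_*$, and identify numbers with binary strings by a definable bijection. Write $s\subseteq t$ when $s$ is an initial segment of $t$, and $s\perp t$ when they are incomparable.

Fix a nonstandard $n$. Build a continuous elementary chain $(P_\alpha)_{\alpha<\theta}$ of models of size $\theta$ containing $n$. Choose $t_\alpha\in P_{\alpha+1}$ so that:

- $t_\beta\subseteq t_\alpha$ for all $\beta<\alpha$;
- $n-|t_\alpha|$ exceeds every standard integer;
- no element of $P_\alpha$ extends $t_\alpha$.

These requirements are finitely satisfiable. Given $k$ strings, some extension of $t_\beta$ (or of the empty string) by $k$ bits is an initial segment of none of them, since $2^k>k$.

Call $M\prec\mathfrak C$ *admissible* if it contains $n$ and all the $t_\alpha$, and no element of $M$ extends every $t_\alpha$. The model $\bigcup_\alpha P_\alpha$ is admissible and has size $\theta$. Unions of chains of admissible models are admissible.

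**Lemma 3.1.** *Let $M$ be admissible of size $\theta$. Every type over fewer than $\theta$ elements of $M$ is realized in an admissible extension of size $\theta$.*

*Proof.* The type is finitely satisfiable in some $D\subseteq M$ with $|D|<\theta$. Choose a realization $e$ such that $\operatorname{tp}(e/M)$ is finitely satisfiable in $D$. For each $M$-definable function $f$, regularity gives an $\alpha$ such that no value of $f$ on tuples from $D$ extends $t_\alpha$. Then $t_\alpha\not\subseteq f(e)$. Hence $\operatorname{dcl}(Me)$ is admissible. ∎

The main step needs no cardinal arithmetic.

**Lemma 3.2.** *Let $M$ be admissible of size $\theta$, and let $I$ interpret an NSOP₂ theory $T$. Every complete $T$-type $p(x)$ over $I(M)$ is realized in an admissible extension of size $\theta$.*

*Proof.* Fix $e\models p$ in $I(\mathfrak C)$. Write $M$ as the union of a continuous elementary chain $(M_\delta)_{\delta<\theta}$, with $|M_\delta|<\theta$ and $n\in M_0$. By closing off, there is a club $C\subseteq\theta$ such that for $\delta\in C$:

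(i) $t_\alpha\in M_\delta$ for all $\alpha<\delta$;

(ii) each element of $M_\delta$ fails to extend some $t_\alpha$ with $\alpha<\delta$;

(iii) every formula over $M_\delta e$ with a solution in $M$ has a solution in $M_\delta$.

Put $N=I(M)$ and $N_\delta=I(M_\delta)$. Independence is always computed in $T$. By (iii) and (K1),
$$e\downarrow^K_{N_\delta}N\qquad(\delta\in C).\tag{2}$$
This use of heirs and symmetry follows [KRS].

**Claim.** For $k\ge1$ and $\delta_1<\dots<\delta_k$ in $C$, there are elementary embeddings $g_\eta:M\to\mathfrak C$, indexed by $\eta=(\eta_1,\dots,\eta_k)\in\omega^k$, such that:

(a) $g_{0\dots0}$ is the inclusion;

(b) for each $l\le k$, the map $g_\eta\restriction M_{\delta_l}$ depends only on $\eta_1,\dots,\eta_{l-1}$, and $g_\eta(t_{\delta_l})$ depends only on $\eta_1,\dots,\eta_l$;

(c) if $\eta$ and $\nu$ first differ in coordinate $l$, then $g_\eta(t_{\delta_l})\perp g_\nu(t_{\delta_l})$;

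(d) some $e^*$ realizes every $g_\eta(p)$ and satisfies $e^*\downarrow^K_{N_{\delta_1}}\bigcup_\eta g_\eta(N)$.

*Proof of the claim.* We use induction on $k$. If $k>1$, take $(g'_\nu)_{\nu\in\omega^{k-1}}$ and $e'$ as given by the claim for $\delta_2,\dots,\delta_k$. If $k=1$, take the single inclusion map and $e'=e$. In both cases
$$e'\downarrow^K_{N_{\delta_1}}\bigcup_\nu g'_\nu(N).\tag{3}$$
For $k=1$ this is (2). For $k>1$, we have $e'\models p$ by (a), so (2) gives $e'\downarrow^K_{N_{\delta_1}}N_{\delta_2}$. Then (d) and (K2) give (3).

Let $b=(g'_\nu(d))_{\nu,\ d\in M}$ and $t=t_{\delta_1}$. Every $g'_\nu$ fixes $M_{\delta_1}$ pointwise and fixes $t$. For $k>1$ this follows from (i), (a) and (b). Let $y$ be a tuple of variables for $b$, and let $y_t$ be a variable corresponding to $t$. We show that
$$\operatorname{tp}(b/M_{\delta_1})\cup\{y_t\perp t\}\tag{4}$$
is finitely satisfiable in $M_{\delta_1}$, in the full language.

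Take $\psi(y)\in\operatorname{tp}(b/M_{\delta_1})$. We may assume that it implies $|y_t|\le n$. A nonempty bounded definable set of numbers has a maximum. So $M_{\delta_1}$ contains a solution of $\psi$ whose $y_t$-coordinate $s$ has maximal length among all solutions. In particular $|s|\ge|t|$. If $s$ and $t$ were comparable, then $s$ would extend every $t_\alpha$ with $\alpha<\delta_1$, contrary to (ii). Thus $s\perp t$, as required.

Extend (4) to a global type $r$ finitely satisfiable in $M_{\delta_1}$. Put $b_0=b$, and choose $b_i\models r\restriction M_{\delta_1}b_{<i}$ for $i>0$. This sequence is $M_{\delta_1}$-indiscernible. Define $g_{i^\frown\nu}(d)$ to be the $(\nu,d)$-coordinate of $b_i$.

Condition (a) holds because $b_0=b$. Since $b_i\equiv_{M_{\delta_1}}b$, condition (b) holds, and so does (c) for $l>1$. Condition (c) for $l=1$ follows from (4) and indiscernibility.

Finally, consider the tuples $(g_{i^\frown\nu}(c))_{\nu,\ c\in N}$ for $i<\omega$. In $T$, they form an $N_{\delta_1}$-indiscernible sequence, and the type of each over $N_{\delta_1}$ and its predecessors is finitely satisfiable in $N_{\delta_1}$. By (K1) and (3), we may apply (K3), which gives (d). This proves the claim.

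Now let
$$\Gamma(x)=p(x)\cup\{t_\delta\not\subseteq f(x):\delta\in C,\ f\text{ an }M_\delta\text{-definable function}\}.$$
A finite part $\Gamma_0$ involves ordinals $\delta_1<\dots<\delta_k$ and, for each $l$, a finite set $F_l$ of $M_{\delta_l}$-definable functions. Take $(g_\eta)$ and $e^*$ from the claim.

Choose $\eta_1,\dots,\eta_k$ successively. Once $\eta_1,\dots,\eta_{l-1}$ are fixed, the finitely many strings $g_\eta(f)(e^*)$, for $f\in F_l$, are determined by (b). As $\eta_l$ varies, $g_\eta(t_{\delta_l})$ ranges over an infinite antichain by (c). Each string extends at most one member of that antichain. So we can choose $\eta_l$ such that
$$g_\eta(t_{\delta_l})\not\subseteq g_\eta(f)(e^*)\qquad\text{for all }f\in F_l.$$
By (b), later choices do not affect this. At the end, $e^*$ realizes $g_\eta(\Gamma_0)$, so $\Gamma_0$ is consistent.

Let $a\models\Gamma$. Every element of $\operatorname{dcl}(Ma)$ has the form $f(a)$, with $f$ definable over some $M_\delta$, $\delta\in C$. That element does not extend $t_\delta$. Hence $\operatorname{dcl}(Ma)$ is admissible. ∎

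**Proof of Theorem B.** Up to renaming symbols, there are at most $2^{\aleph_0}$ interpretations. So over a model of size $\theta$ there are at most $2^\theta=\theta^+$ types of the kinds in Lemmas 3.1 and 3.2.

Using the usual bookkeeping, build a continuous chain of length $\theta^+$ of admissible models of size $\theta$, in which every such type over any member is eventually realized. Its union $M$ is admissible and $\theta$-saturated. Also $I(M)$ is $\theta^+$-saturated whenever $T$ is NSOP₂.

Suppose instead that $\varphi(x,y)$ has SOP₂ in $T$. For each standard $m$, the model $I(\mathbb N_*)$ contains a family $(a_s)_{s\in2^{\le m}}$ whose $\varphi$-instances are consistent along branches and pairwise inconsistent at incomparable nodes. This is a first-order statement about $m$ in $\mathbb N_*$. Hence $M$ codes such a family for $m=n$.

The partial type $\{\varphi(x,a_{t_\alpha}):\alpha<\theta\}$ is consistent. If $c$ realized it in $I(M)$, then the longest $s$ with $\varphi(c,a_s)$ would extend every $t_\alpha$, contradicting admissibility. Thus $I(M)$ is not $\theta^+$-saturated. The reduct of $M$ to the language of $T_*$ is as required. ∎

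**Proof of Corollary B.** SOP₂ theories are maximal by [MS2]; see also [U]. If $T_0$ has SOP₂ and $T_1$ does not, Theorem B gives $T_0\not\trianglelefteq^*_{\theta\kappa}T_1$ for every $\kappa\le\theta$. ∎

## 4. Pseudosaturation

We prove Theorem C(1) by finding, inside $\hat V$, a model of the witnessing theory in which every set of size at most $\lambda$ is pseudofinite.

Assume the hypotheses of Theorem C(1), and suppose $\hat V$ $\lambda^+$-pseudosaturates $T_1$. If $\kappa>\lambda$, then $\hat V$ is $\lambda^+$-saturated and there is nothing to prove. So assume $\kappa\le\lambda$. For a structure $\hat P\in\hat V$, write $P$ for its reduct to the standard language, viewed externally.

The first lemma is [U, Theorems 9.5 and 9.6]. We include a short proof.

**Lemma 4.1.** *(a) Any set of at most $\lambda$ nonstandard integers of $\hat V$ has a nonstandard lower bound. (b) Every $\eta\in2^\omega$ is an initial segment of a binary string in $\hat V$.*

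*Proof.* Work in $j(M_1)$, where $M_1\models T_1$ lies in $V$, and let $\varphi(x,y)$ be unstable.

(a) Let the integers be $n_\alpha$, $\alpha<\lambda$. We may assume $n_\alpha\le n_0$ for all $\alpha$. Choose an internal sequence $(a_i)_{i\le n_0}$ witnessing the order property. Pseudosaturation gives a realization $c$ of
$$\{\varphi(x,a_i):i<\omega\}\cup\{\neg\varphi(x,a_{n_\alpha}):\alpha<\lambda\}.$$
The least $i$ with $\neg\varphi(c,a_i)$ is a nonstandard lower bound.

(b) For nonstandard $n$, choose an internal tree $(a_s)_{s\in2^{<n}}$ such that $\{\varphi(x,a_{s\restriction k})^{s(k)}:k<n\}$ has a solution for every $s\in2^n$. Let $c$ realize $\{\varphi(x,a_{\eta\restriction k})^{\eta(k)}:k<\omega\}$. Define $s\in2^n$ internally by setting $s(k)=1$ exactly when $\varphi(c,a_{s\restriction k})$ holds. Then $s$ extends $\eta$. ∎

The second lemma applies the argument of [U, Theorem 3.13] to arbitrary internal models.

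**Lemma 4.2.** *Suppose $T\in V$ and $\hat V$ considers $\hat P,\hat Q$ to be models of $j(T)$. If $Q$ is $\lambda^+$-pseudosaturated, then so is $P$.*

*Proof.* Let $p(x)$ be a type over at most $\lambda$ elements of an internally finite $X\subseteq\hat P$. Choose an internally finite set $\Delta$ of formulas in $x$ over $X$ that contains all the standard ones.

Inside $\hat V$, the structures $\hat P$ and $\hat Q$ are elementarily equivalent. So there is an internal map $f:X\to\hat Q$ such that an internal subset of $\Delta$ has a solution in $\hat P$ exactly when its image has one in $\hat Q$.

Thus $f(p)$ is consistent, and it has a realization $c$ in $Q$. The internal set of formulas in $\Delta$ whose images hold of $c$ has a solution in $\hat P$. That solution realizes $p$. ∎

**Proof of Theorem C(1).** Let $T_*,I_0,I_1$ witness $T_0\trianglelefteq^*_{\lambda\kappa}T_1$. The theory $T_*$ need not belong to $V$.

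*Step 1: an internal model of $T_*$.* We may take all languages to be relational. Add symbols naming the domains and relations of the two interpretations, and rename the remaining symbols, adding dummy symbols if needed. We may then assume that the language $L_*$ of $T_*$, an enumeration of it, and the translations $I_0,I_1$ belong to $V$. Let $U\subseteq T_*$ say that $I_i$ defines a model of $T_i$ for $i=0,1$. Then $U\in V$.

For each finite $S\subseteq T_*$, the theory $U\cup S$ is consistent. By absoluteness and elementarity, $\hat V$ considers $j(U)\cup S$ consistent. Code $T_*$ using Lemma 4.1(b). By overspill there is an internally finite set $\hat S\supseteq T_*$ of sentences such that $j(U)\cup\hat S$ is consistent in $\hat V$.

Let $\hat N\in\hat V$ be a model of this theory. Then $N\models T_*$, and $I_i(N)$ is the standard reduct of an internal model of $j(T_i)$. By Lemma 4.2, $I_1(N)$ is $\lambda^+$-pseudosaturated, and it suffices to prove the same for $I_0(N)$.

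The model $N$ is $\kappa$-saturated. For uncountable $\kappa$ this follows from the saturation of $\hat V$. It is always $\aleph_0$-saturated: a type over a finite tuple is coded by Lemma 4.1(b), and is then realized by overspill.

*Step 2: a submodel in which small sets are pseudofinite.* Let $p$ be a $T_0$-type over a pseudofinite $A\subseteq I_0(N)$ with $|A|\le\lambda$. Fix a nonstandard $m$, and an internally finite set $\Delta$ of formulas containing all standard $L_*$-formulas. In $\hat V$, choose finite sets
$$B_0\subseteq B_1\subseteq\dots\subseteq B_m\subseteq\hat N$$
as follows. The set $B_0$ contains all coordinates of elements of $A$. The set $B_{k+1}$ contains a representative of every $\Delta$-type over $B_k$ realized by a tuple from $\hat N$ of length at most $m$. There are only finitely many such types in the sense of $\hat V$.

Put
$$J=\{k\le m:m-k\text{ is nonstandard}\},\qquad N'=\bigcup_{k\in J}B_k.$$
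The set $J$ contains $0$ and is closed under successor. By Lemma 4.1(a), any $\lambda$ elements of $J$ have an upper bound in $J$. Hence every $D\subseteq N'$ of size at most $\lambda$ lies in some $B_k$ with $k\in J$. Since $B_{k+1}\subseteq N'$, it follows that:

- $D$ is pseudofinite;
- every finitary type over $D$ realized in $N$ is realized by a tuple from $N'$.

The second property and the Tarski–Vaught test give $N'\prec N$. Because $\kappa\le\lambda$, it also shows that $N'$ is $\kappa$-saturated. Both properties, together with the pseudosaturation of $I_1(N)$, show that $I_1(N')$ is $\lambda^+$-saturated.

By the choice of $T_*$, the model $I_0(N')$ is therefore $\lambda^+$-saturated. It contains $A$, so it realizes $p$. Hence so does $I_0(N)$. ∎

**Proof of Theorem C(2) and C(3).** The inclusion $\trianglelefteq^\times_\kappa\subseteq\trianglelefteq^*_\kappa$ is [U, Theorem 10.6]. Conversely, suppose $T_0\trianglelefteq^*_\kappa T_1$. If $T_1$ is unstable, apply (1) to any countable transitive $V\models\mathrm{ZFC}^-$ containing both theories. If $T_1$ is stable, use Ulrich's classification [U, Theorems 9.1–9.3]: no unstable theory lies below a stable one, and the two orders agree on stable theories. This proves (2).

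The first assertion of (3) follows from (2) and [U, Theorem 1.8]. For the second, part (1) with $\kappa=\aleph_0$ requires no saturation of $\hat V$. So $T_0\trianglelefteq^*_{\aleph_0}T_1$ implies $T_0\trianglelefteq^\times_1T_1$. The converse follows from (2) and monotonicity in $\kappa$. ∎

## References

- [C] A. Chernikov, *SOP₂ = SOP₃*, arXiv:2608.13291 (2026).
- [DS] M. Džamonja and S. Shelah, *On ◁\*-maximality*, Ann. Pure Appl. Logic 125 (2004), 119–158.
- [KP] B. Kim and A. Pillay, *Simple theories*, Ann. Pure Appl. Logic 88 (1997), 149–164.
- [KR1] I. Kaplan and N. Ramsey, *On Kim-independence*, J. Eur. Math. Soc. 22 (2020); arXiv:1702.03894.
- [KR2] I. Kaplan and N. Ramsey, *Transitivity of Kim-independence*, Adv. Math. 379 (2021); arXiv:1901.07026.
- [KRS] I. Kaplan, N. Ramsey and S. Shelah, *Local character of Kim-independence*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1707.02902.
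- [MS1] M. Malliaris and S. Shelah, *Existence of optimal ultrafilters and the fundamental complexity of simple theories*, Adv. Math. 290 (2016), 614–681.
- [MS2] M. Malliaris and S. Shelah, *Model-theoretic applications of cofinality spectrum problems*, Israel J. Math. 220 (2017); arXiv:1503.08338.
- [MS3] M. Malliaris and S. Shelah, *A new look at interpretability and saturation*, Ann. Pure Appl. Logic 170 (2019), 642–671.
- [Mu] S. Mutchnik, *On NSOP₂ theories*, J. Eur. Math. Soc. 28 (2026).
- [Sh] S. Shelah, *Toward classifying unstable theories*, Ann. Pure Appl. Logic 80 (1996), 229–255.
- [SU] S. Shelah and A. Usvyatsov, *More on SOP₁ and SOP₂*, Ann. Pure Appl. Logic 155 (2008), 16–31.
- [U] D. Ulrich, *Pseudosaturation and the interpretability orders*, arXiv:1811.05448 (2018).
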